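\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Polynomial-time quantum preparation of thermal states of the Schwinger model\\ toward the continuum and infinite-volume limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a quantum algorithm that prepares the thermal state of the lattice Schwinger model, and prove that its cost is polynomial in the volume, the inverse lattice spacing and the logarithm of the inverse error. The result holds at any fixed physical temperature, gauge coupling, fermion mass and $\theta$ angle, with Gauss's law imposed and no cutoff on the electric flux of the target state. The degree of the polynomial does not depend on these parameters. No spectral gap, mixing time or decay of correlations is assumed. Existing guarantees for one-dimensional thermal states hold at fixed temperature in lattice units and become superpolynomial in the continuum limit. We write the purified thermal state as a product of tensors whose bonds carry imaginary-time histories of the electric flux. Reflection positivity and a comparison with free fermions show that this product is well conditioned, so a quantum linear-system solver can evaluate it. As a consequence, real-time thermal correlation functions and quenches from equilibrium can be simulated in polynomial time.
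\end{abstract}

\maketitle

{\it Introduction.} Quantum computers can follow the real-time evolution of field theories efficiently once an initial state is available~\cite{JLP}. For hot matter that state is thermal. A useful preparation method must remain efficient when the volume grows and the lattice spacing $a$ goes to zero at fixed physical temperature $T=1/\beta$. The Schwinger model~\cite{Schwinger,Coleman} is the simplest confining gauge theory with matter in which to ask for such a method.

De Jong {\it et al.}~\cite{deJong} coupled this model to a scalar bath and simulated the resulting Lindblad equation on quantum hardware. They obtained an approximately thermal state for two spatial sites, with at most one unit of flux per link and $\beta=0.1a$. In their equation the rates for raising and lowering the energy by $\omega$ have the ratio $(4-\beta\omega)^2/(4+\beta\omega)^2$, which approximates $e^{-\beta\omega}$ for $\beta\omega\ll1$. The continuum limit instead requires $\beta/a\to\infty$. The open-system approach has since been studied numerically on larger lattices~\cite{Lee,Lin,Angelides}, and several other quantum methods have been proposed for thermal gauge theories~\cite{Xie,Davoudi,Pedersen,Lamm}. To our knowledge, none has a proven polynomial cost in the two limits.

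Rigorous results are available for spin chains with bounded local terms. At every fixed temperature, detailed-balance Lindbladians have a gap independent of the length~\cite{BC} and mix rapidly~\cite{Kim,RF,CD}, and the thermal state is a mixture of constant-depth states~\cite{PSBM}. Gibbs samplers have also been extended to unbounded Hamiltonians~\cite{BRS}. The theorems for chains do not include Gauss's law. More importantly, they fix the temperature in units of the local coupling, which here is of order $1/a$. The explicit bounds that we know of are superpolynomial in $\beta/a$. For $N$ sites, the algorithm of Ref.~\cite{BB} costs $N^{O(\beta/a)}$, and the depth bound of Ref.~\cite{PSBM} is doubly exponential. The bond dimension in Ref.~\cite{KAA} contains a factor $\exp[\tilde O((\beta/a)^{2/3})]$; see also Ref.~\cite{Learn}. Path-integral Monte Carlo for sign-free chains is proven efficient for $\beta/a=O(\ln N)$~\cite{CH}. Perturbing the free thermal state globally~\cite{Holmes} costs exponentially in the volume. Conformal field theory suggests that a polynomial dependence on $\beta/a$ should be possible for critical chains~\cite{Barthel}. It cannot hold for all chains unless quantum computers solve QMA-complete problems~\cite{AGIK}, so a proof has to use the structure of the theory.

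In this letter we give such a proof for the Schwinger model. The ingredients taken from earlier work are the world-line representation~\cite{Hirsch}, the spatial transfer matrix~\cite{GRS,Suzuki}, reflection positivity~\cite{FILS}, and the quantum subroutines of Refs.~\cite{GR,KP,Berry,GSLW,CW,LKW,RWW}. What we add is a bound on the spatial transfer tensors that loses only a power of the cutoff, and an algorithm that uses this bound in place of a mixing time.

{\it Lattice Hamiltonian and main result.} We use the Kogut-Susskind Hamiltonian~\cite{KS} in the periodic spin form of Ref.~\cite{deJong}, with a $\theta$ angle added:
\begin{align}
H_S={}&J\sum_{n}\big(\sigma^+_nL^-_n\sigma^-_{n+1}+{\rm h.c.}\big)+m\sum_n(-1)^n\nu_n\nonumber\\
&+\frac{ag^2}{2}\sum_n\Big(\ell_n+\frac{\theta}{2\pi}\Big)^2 .\label{eq:HS}
\end{align}
Here $J=1/(2a)$, $g>0$, $m$ is real and $|\theta|\le\pi$. The ring has an even number $N$ of staggered sites, with occupations $\nu_n=\sigma_n^+\sigma_n^-$. The flux $\ell_n\in\mathbb Z$ lives on link $n$, between sites $n$ and $n+1$, and $L_n^\pm$ shifts it by $\pm1$. Gauss's law reads $\ell_n-\ell_{n-1}=o_n-\nu_n$, where $o_n=1$ for odd $n$ and $o_n=0$ for even $n$. All operators and traces are restricted to states that satisfy it. These states are labeled by $\ell=(\ell_n)$. With $\tau=\beta/2$ and $Z=\Tr\,e^{-\beta H_S}$, the target is the thermofield double
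\begin{equation}
\ket{\Psi_\beta}=Z^{-1/2}\sum_{\ell,\ell'}\bra{\ell'}e^{-\tau H_S}\ket{\ell}\,\ket{\ell'}\ket{\ell}.
\end{equation}
Either half of it is in the thermal state $e^{-\beta H_S}/Z$.

We assume only that the lattice resolves the length $1/g$ and is several times longer than it,
\begin{equation}
ga\le1,\qquad gaN\ge6 .\label{eq:regime}
\end{equation}
Our main result is the following. {\it For $0<\epsilon<1$, the state $\ket{\Psi_\beta}$ can be prepared to trace distance $\epsilon$ using at most
\begin{equation}
\cN^{\,C}\exp\Big[C\,g\beta\sqrt{1+\ln\tfrac{1}{ga}}\,\Big]\label{eq:main}
\end{equation}
one- and two-qubit gates and classical operations, where $C$ is a universal constant and}
\begin{equation}
\cN=N+g\beta+\frac1{g\beta}+\beta|m|+\ln\frac1\epsilon .
\end{equation}
At fixed $g$ and $\beta$, the exponential factor is independent of the volume and grows more slowly than any power of $1/a$. The cost remains polynomial even if the temperature is lowered as $g\beta=O(\sqrt{\ln N})$.

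Below, ``polynomial'' means bounded by a universal power of $\cN$. By Eq.~\eqref{eq:regime} this includes $\beta/a$, $a/\beta$, $a|m|$ and $(g^2\beta aN)^{\pm1}$. The value of $C$ may change between formulas. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert-Schmidt and trace norms.

{\it Thermal state in the spatial channel.} We describe the flux as an interface, as in Ref.~\cite{Lerose}, with heights $h_n=2\ell_n-o_n$. Gauss's law becomes $h_n-h_{n-1}=1-2\nu_n=\pm1$, and $h_n$ has the parity of $n$. Conjugation by $(-1)^{\sum_n\ell_n}$ reverses the sign of the hopping and turns $H_S$ into
\begin{align}
H&=D-J\sum_n(X_n^++X_n^-),\nonumber\\
D&=\sum_n\big[v_n(h_n)-m(-1)^nh_n\big].\label{eq:H}
\end{align}
The operator $X_n^\pm$ shifts $h_n$ by $\pm2$ if the result obeys Gauss's law, and gives zero otherwise. The electric energy $v_n(h)=\frac{ag^2}{8}(h+o_n+\theta/\pi)^2$ is nonnegative.

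Appendix~\ref{app:trunc} shows that restricting to $|h_n|\le\Lambda$, with a polynomial even integer $\Lambda\ge N^2$, causes a negligible error. On this finite space let $U_{\rm e}$ and $U_{\rm o}$ be the sums of $X_n^+$ over even and odd links. With $\delta=\tau/k$ and $x=\delta J/2$ we define
\begin{align}
F&=e^{-\delta D/2}\,e^{xU_{\rm e}}e^{xU_{\rm e}^T}e^{xU_{\rm o}}e^{xU_{\rm o}^T},\nonumber\\
S(\delta)&=F^TF,\qquad A_k=S(\tau/k)^k.\label{eq:trotter}
\end{align}
Appendix~\ref{app:time} constructs a combination
\begin{equation}
\tilde A=\sum_{k=k_0}^{k_1}c_kA_k,\qquad\sum_k|c_k|\le2,\label{eq:lcu}
\end{equation}
with polynomial $k_0$ and $k_1$, such that $\|\tilde A-e^{-\tau H}\|_2\le\epsilon\sqrt Z/8$. It therefore suffices to produce the vectors $\ket{A_k}=\sum_{h,h'}\bra{h'}A_k\ket h\ket{h'}\ket h$ with a common normalization. We fix $k\ge k_0$ for now.

The $X_n^+$ on links of equal parity commute and square to zero. Hence a matrix element of $e^{xU_{\rm e}}$ between physical states is $x^j$ if they differ by raising $j$ even links, and zero otherwise. The same holds for the other hopping layers. Inserting complete sets of states gives each link a history $b_n=(h_n^0,\dots,h_n^{8k})$, and
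\begin{equation}
\bra{h'}A_k\ket h=\sum_{\{b_n\}}\prod_nw_n(b_n)\,\chi(b_n,b_{n+1}),\label{eq:path}
\end{equation}
where $b_n$ runs from $h_n$ to $h'_n$. The symmetric function $\chi$ equals 1 if the two histories differ by $\pm1$ at all times, and 0 otherwise. The weight $w_n\ge0$ contains a factor $x$ per jump and the contribution of link $n$ to each $e^{-\delta D}$. It vanishes if the history leaves $[-\Lambda,\Lambda]$ or makes a jump that its layer does not allow. It depends on $n$ only through the parity.

For even $r$ we define the block tensor
\begin{equation}
G_r(b_0,y,b_r)=\sum\prod_{n=0}^{r-1}\sqrt{w_n(b_n)}\,\chi(b_n,b_{n+1})\sqrt{w_{n+1}(b_{n+1})}.
\end{equation}
Here $y$ prescribes the endpoints of $b_1,\dots,b_r$, and the sum is over $b_1,\dots,b_{r-1}$. Contracting $G_r$ and $G_{r'}$ along a shared history gives $G_{r+r'}$, and the amplitudes of $\ket{A_k}$ are $\sum_bG_N(b,y,b)$. This is a matrix product state with exponentially large bond dimension, but each bond fits into polynomially many qubits.

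The central quantity is the squared norm
\begin{equation}
P_r=\sum_{b,y,b'}G_r(b,y,b')^2 .
\end{equation}
Consider pairs $(b,\tilde b)$ of even-link histories with common endpoints, and similar pairs $(c,\tilde c)$ on an odd link. Define
\begin{equation}
Y_{b\tilde b,c\tilde c}=\sqrt{w_0(b)w_0(\tilde b)}\,\chi(b,c)\chi(\tilde b,\tilde c)\sqrt{w_1(c)w_1(\tilde c)} .
\end{equation}
The two-site transfer matrix $\mathbb T=YY^T$ is positive semidefinite, which expresses reflection positivity about a link. Let $\lambda^2$ be its largest eigenvalue. The entries of $\mathbb T^{r/2}$ are $\sum_yG_r(b,y,b')G_r(\tilde b,y,\tilde b')$. With $\ket\iota=\sum_b\ket{b,b}$ it follows that
\begin{align}
\|A_k\|_2^2&=\Tr\,\mathbb T^{N/2}\ge\lambda^N,\label{eq:trace}\\
P_r&=\bra\iota\mathbb T^{r/2}\ket\iota\le\lambda^{r-s}P_s\qquad(r\ge s).\label{eq:mono}
\end{align}
A bound on one short block thus controls all longer blocks.

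For short blocks we compare with free fermions. Let $G_r^0$ be $G_r$ with the $v_n$ set to zero and the cutoff removed, except for the condition $|h_0^0|\le\Lambda$. Let $P_r^0$ be its squared norm. Since $v_n\ge0$, we have $0\le G_r\le G_r^0$ and $P_r\le P_r^0$. Set $\kappa=1+\ln(1/ga)$, and let $s$ be the smallest even integer with
\begin{equation}
as\ge\min\{\beta,\,1/(g\sqrt\kappa)\}.\label{eq:s}
\end{equation}
Then $2\le s\le3/(ga)\le N/2$. Appendix~\ref{app:norm} proves that, for all $k\ge k_0$ and even $r$,
\begin{align}
P_r^0&\le K\lambda^r\qquad(s\le r<2s),\label{eq:key}\\
K&=C\Lambda s\,\exp\Big[\frac{4\beta}{as}+2g^2\beta\,as\,(2+\ln s)\Big].\label{eq:K}
\end{align}
The first term in the exponent is a finite-size energy of the free fermions. The second is the electric energy of the block. Equation~\eqref{eq:s} balances them and gives
\begin{equation}
1\le K\le C\Lambda N\,e^{Cg\beta\sqrt\kappa}.\label{eq:Kbound}
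\end{equation}
Together with Eq.~\eqref{eq:mono} we obtain
\begin{equation}
P_r\le K\lambda^r\qquad\text{for all even }r\ge s.\label{eq:all}
\end{equation}

The exponent in Eq.~\eqref{eq:K} has no boundary term of order $\beta/a$. Such a term would appear if we cut the chain by deleting a hopping term. It is absent because squaring $G_r$ glues the block to its mirror image, which produces a ring with no spatial boundary.

{\it Quantum algorithm.} A circuit block-encodes an operator if it acts as that operator when its ancillas start in, and are projected onto, $\ket0$. The tensor $G_r$ can be read as a map with no input, with input $b$, or with input $(b,b')$, the remaining indices being the output. Appendix~\ref{app:circuit} block-encodes each of these maps, divided by $\sqrt{P_r^0}$, with polynomially many gates. The circuit generates free-fermion world lines coherently and then inserts the electric weight.

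We divide the ring into $M=\lfloor N/s\rfloor\ge2$ blocks with even lengths $r_j\in[s,2s)$. There are two bond registers, and one register for each $y_j$. The map $B_1$ creates $\sum G_{r_1}(b,y_1,b')\ket b\ket{y_1}\ket{b'}$. For $1<j<M$, the map $B_j$ applies $G_{r_j}$ to the second bond register and writes $y_j$. The map $B_M$ takes both bonds as input, writes $y_M$, and so closes the ring. Every register that is newly written is first projected onto $\ket0$, and consumed bonds are left in $\ket0$. Thus
\begin{equation}
B_M\cdots B_1\ket0=\ket{A_k}.
\end{equation}

Postselecting the blocks one after another would multiply their success probabilities. We avoid this with a clock register, as in quantum solvers for differential equations~\cite{Berry}. For a number $z\ge\lambda$ let
\begin{equation}
\cU=\sum_{j=1}^M\ket j\bra{j-1}\otimes z^{-r_j/2}B_j .
\end{equation}
This operator is nilpotent, so $(1-\cU)^{-1}=\sum_{p=0}^M\cU^p$ and
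\begin{equation}
\bra M(1-\cU)^{-1}\ket0\ket0=z^{-N/2}\ket{A_k}.\label{eq:clock}
\end{equation}
Any product $B_j\cdots B_i$ other than the full one is the single tensor $G_r$ with $r=r_i+\dots+r_j$, read as a map and acting trivially on the other registers. Its operator norm is at most $\sqrt{P_r}\le\sqrt K\lambda^{r/2}$ by Eq.~\eqref{eq:all}. The full product splits into two such factors. Therefore
\begin{equation}
\|A_k\|_2\le K\lambda^{N/2},\qquad\|(1-\cU)^{-1}\|\le(M+1)K.\label{eq:cond}
\end{equation}
The factor $K$ does not accumulate from block to block.

By Eq.~\eqref{eq:key}, $P^0_{r_j}/(Kz^{r_j})\le1$. An ancilla rotation controlled by the clock then gives a block encoding of $\cU/\sqrt K$, and hence one of $(1-\cU)/(1+\sqrt K)$. We use the following result (Theorem~41 of Ref.~\cite{GSLW}). If a block-encoded matrix $Q$ has all singular values at least $\mu$, then $\mu Q^{-1}/2$ can be block-encoded to error $\eta\le\mu$ with $O(\mu^{-1}\ln(1/\eta))$ calls. This yields $(1-\cU)^{-1}/\alpha$, where $\alpha=2(M+1)K$, with $O(MK^{3/2}\ln(1/\eta))$ calls.

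Finally, we combine the different $k$ in Eq.~\eqref{eq:lcu} by a linear combination of unitaries~\cite{CW}. We use one value $z\ge\lambda_*$, where $\lambda_*$ is the largest $\lambda$ over $k_0\le k\le k_1$. When the clock reads $M$ and all ancillas read zero, the output is $\ket{\tilde A}/\|\tilde A\|_2$. This happens with probability
\begin{equation}
p(z)=\frac{\|\tilde A\|_2^2}{4\alpha^2z^N}.\label{eq:p}
\end{equation}
Equation~\eqref{eq:trace} makes $p(z)$ at least of order $1/\alpha^2$ when $z^N\le e\lambda_*^N$. The value of $\lambda_*$ need not be known. We lower $z$ through a polynomial list of values and stop at the first success. Appendix~\ref{app:error} gives this procedure and the error budget. The total cost is a polynomial times a fixed power of $K$, so Eq.~\eqref{eq:Kbound} proves Eq.~\eqref{eq:main}.

{\it Real-time dynamics and symmetry sectors.} The prepared state can be evolved with Eq.~\eqref{eq:HS}, either at the same parameters or after a quench of $m$, $g$ or $\theta$. The flux stays under control by an argument like that of Ref.~\cite{Tong}. The hopping term has norm at most $JN$, and order $j$ of the Dyson series in this term changes each height by at most $2j$. A cutoff $\Lambda+2j_*$ therefore changes the evolved state by at most $2\sum_{j>j_*}(JN|t|)^j/j!$, so $j_*=O(JN|t|+\ln(1/\epsilon))$ suffices. The truncated Hamiltonian is sparse and can be simulated in polynomial time~\cite{BCK}. Charge and scalar densities after a quench are then obtained by direct measurement, and their unequal-time thermal correlators by the Hadamard test. At fixed physical parameters, the cost for additive error $\epsilon$ is polynomial in $N$, $|t|/a$ and $1/\epsilon$, including state preparation.

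Reference~\cite{deJong} works at $\theta=0$ in the sector with zero momentum and positive parity. The projector onto this sector is the average over $N$ symmetries $V$, generated by two-site translations and the reflection $\ell_n\to-\ell_{-n-1}$. Each $V$ permutes the flux basis and preserves $(-1)^{\sum_n\ell_n}$. Since $e^{-\beta H}$ has nonnegative entries, $\Tr(Ve^{-\beta H})\ge0$, so the sector has thermal probability at least $1/N$. Its thermal state follows by running the algorithm at accuracy $O(\epsilon/N)$ and measuring the projector, with $O(N)$ repetitions on average.

{\it Conclusions.} Thermal states of the Schwinger model can be prepared at polynomial cost as the continuum and infinite-volume limits are approached, at any fixed nonzero physical temperature. This replaces the high-temperature, truncated-flux demonstration of Ref.~\cite{deJong} by a controlled algorithm, in a regime that the mixing theorems for spin chains do not reach.

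The result has limits. The algorithm is not a model of a physical bath, and we do not bound the relaxation time of any local Lindblad equation. We prepare the lattice state at each $a$ and do not analyze its convergence as $a\to0$. The constants and the polynomial degree are large, so the circuits need fault tolerance. At fixed $a$, the dependence on $N$ is worse than that known for unconstrained chains~\cite{BC,Kim,RF,PSBM}. The cost is exponential in $g\beta$, and Eq.~\eqref{eq:trace} uses periodic boundary conditions. The equilibrium problem has no sign problem, and we claim no quantum advantage for static observables. The purpose of the algorithm is to supply the quantum state from which real-time evolution starts. Whether the dependence on $g\beta$ can be made polynomial, and whether the method extends to non-Abelian theories, remain open.

\onecolumngrid
\appendix

\section{Truncation of the electric flux}\label{app:trunc}

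Let $H_\Lambda$ be the compression of $H$ to $|h_n|\le\Lambda$, and let $Z_\Lambda$ be its partition function. We extend $e^{-\tau H_\Lambda}$ by zero to the full physical space. The Dyson expansion in the bounded hopping term writes $e^{-\tau H}$ as a sum over paths with nonnegative weights, and $e^{-\tau H_\Lambda}$ contains the paths that respect the cutoff. Thus $0\le e^{-\tau H_\Lambda}\le e^{-\tau H}$ entry by entry, which gives
\begin{equation}
\|e^{-\tau H}-e^{-\tau H_\Lambda}\|_2^2\le Z-Z_\Lambda .
\end{equation}
The right side is the weight of the closed paths of duration $\beta$ that violate the cutoff.

Consider such a path with $j$ jumps, starting from $h_0=h$. All its heights are within $N/2+2j$ of $h$, so $|h|+N/2+2j>\Lambda$. Its time-integrated electric energy is at least $c\max(d,0)^2\ge2d-1/c$, where $c=g^2\beta aN/8$ and $d=|h|-N/2-2j-2$. Its electric weight is therefore at most
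\begin{equation}
e^{-2d+1/c}\,e^{|h|+N/2+2j-\Lambda}=e^{-|h|+3N/2+6j+4+1/c-\Lambda}.
\end{equation}
The mass term contributes at most $e^{\beta|m|N}$. There are at most $2^N$ initial configurations for each $h$. The choices and times of the jumps contribute at most $(\beta JN)^j/j!$. Summing over $j$ and even $h$,
\begin{equation}
Z-Z_\Lambda\le2^{N+1}\exp\Big[e^6\beta JN+\beta|m|N+\tfrac32N+4+\frac1c-\Lambda\Big].
\end{equation}
The constant path $\ell=0$ gives $Z\ge e^{-\beta|m|N-c}$. Hence there is an explicit polynomial, even $\Lambda\ge N^2$ for which
\begin{equation}
\|e^{-\tau H}-e^{-\tau H_\Lambda}\|_2\le\epsilon\sqrt Z/16 .\label{eq:truncerr}
\end{equation}

\section{Discretization of imaginary time}\label{app:time}

The step in Eq.~\eqref{eq:trotter} has the form $S(\delta)=\prod_ie^{-\delta H_i}$, with $\sum_iH_i=H_\Lambda$ and
\begin{equation}
\sum_i\|H_i\|\le W\equiv N^2\big(2J+|m|+ag^2\Lambda^2\big).
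\end{equation}
The same $W$ works for any ring with at most $N^2$ sites, and for the one-particle matrices of Appendix~\ref{app:norm}. For complex $\delta$ with $\zeta=|\delta|W\le1/4$, the Taylor series of $\ln S(\delta)$ is majorized in norm by that of $-\ln(2-e^\zeta)$, and its linear term is $-\delta H_\Lambda$. In this range $-\ln(2-e^\zeta)-\zeta\le2\zeta^2$. Thus $H(\delta)=-\delta^{-1}\ln S(\delta)$ is analytic and $\|H(\delta)-H_\Lambda\|\le2|\delta|W^2$. We define $\delta_0$ by the second relation in
\begin{equation}
\|H(\delta)-H_\Lambda\|\le2\delta_0W^2=\min\Big\{\frac{J}{4N^2},\frac1{\beta N}\Big\},\qquad|\delta|\le\delta_0 .\label{eq:heff}
\end{equation}
This choice satisfies $\delta_0W\le1/4$, and $\beta/\delta_0$ is polynomial.

Let $A(\delta)=e^{-\tau H(\delta)}$, so that $A(\tau/k)=A_k$ and $A(0)=e^{-\tau H_\Lambda}$. The Dyson series and H\"older's inequality give $\|A(\delta)\|_2\le e^{\tau\|H(\delta)-H_\Lambda\|}\|A(0)\|_2$. For real $\delta$, $S(\delta)$ is positive definite, so $H(\delta)$ is Hermitian and the argument can be reversed. Hence
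\begin{equation}
\|A(\delta)\|_2^2\le eZ_\Lambda\quad(|\delta|\le\delta_0),\qquad\|A_k\|_2^2\ge Z_\Lambda/e\quad(\tau/k\le\delta_0).\label{eq:Anorm}
\end{equation}

We remove the step-size error by a well-conditioned extrapolation, in the spirit of Refs.~\cite{LKW,RWW}. Choose $q=O(\ln(2/\epsilon))$ with $2^{1-q}\sqrt e\le\epsilon/16$. Set $k_0=\lceil\max(\beta/\delta_0,4q^2)\rceil$, $k_1=4q^2k_0$ and $\delta_1=\tau/k_0\le\delta_0/2$. Every point of $[0,\delta_1]$ lies within $\delta_1/(4q^2)$ of a node $\tau/k$ with $k_0\le k\le k_1$. For a real polynomial $f$ of degree at most $q$, Markov's inequality gives $\max|f'|\le(2q^2/\delta_1)\max|f|$ on this interval. Therefore $\max|f|\le2\max_k|f(\tau/k)|$. By linear-programming duality there are numbers $c_k$ with $\sum_k|c_k|\le2$ such that $f(0)=\sum_kc_kf(\tau/k)$ for all such $f$. They solve a rational linear program of polynomial size.

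By Cauchy's estimate and Eq.~\eqref{eq:Anorm}, $A(\delta)$ differs on $[0,\delta_1]$ from its Taylor polynomial of degree $q$ by at most $2^{-q}\sqrt{eZ_\Lambda}$. So $\|\tilde A-A(0)\|_2\le2^{1-q}\sqrt{eZ_\Lambda}$. With Eq.~\eqref{eq:truncerr} we find
\begin{equation}
\|\tilde A-e^{-\tau H}\|_2\le\epsilon\sqrt Z/8 .\label{eq:Aerr}
\end{equation}

\section{Free fermions on a ring}\label{app:free}

Take a ring with sites $1,\dots,R$, where $R$ is divisible by 4, and drop the electric energy. In terms of the occupations $\nu_n$, the operator $X_n^+$ moves a particle from site $n$ to site $n+1$. There are $R/2$ particles, an even number, so the Jordan-Wigner transformation gives free fermions with antiperiodic boundary conditions. The one-particle Hamiltonian $\hh$ has hopping $-J$ and potential $m(-1)^n$. These two terms anticommute, so $\hh^2$ is diagonal in plane waves. The eigenvalues of $\hh$ are
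\begin{equation}
\pm\omega(p),\qquad\omega(p)=\sqrt{4J^2\cos^2p+m^2},\qquad p=\frac{\pi}{R},\frac{3\pi}R,\dots,\pi-\frac\pi R .
\end{equation}
Since $|\cos p|\ge\frac2\pi|p-\frac\pi2|$, the $R$ absolute values $\omega_i$ fall into groups of four with
\begin{equation}
\omega_i\ge4J(2j+1)/R,\qquad j=0,\dots,R/4-1 .\label{eq:modes}
\end{equation}
The unique ground state $\ket\Omega$ fills the $R/2$ negative modes. We need two estimates that are uniform in $m$.

The first concerns the ground-state energy $E_0(R)=-\sum_p\omega(p)$. Differentiating $\omega^2$ gives $|\omega'|\le2J|\sin p|$ and $\omega'^2+\omega\omega''=4J^2(\sin^2p-\cos^2p)$. Hence $\omega''\ge-2J|\cos p|$. The negative part of $\omega''$ integrates to at most $4J$ over the period $[0,\pi]$, so $\int_0^\pi|\omega''|\,dp\le8J$. The midpoint rule with step $\Delta p=2\pi/R$ has error at most $\frac18(\Delta p)^2\int_0^\pi|\omega''|\,dp$. Therefore
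\begin{equation}
|E_0(R)-Ru|\le\frac{2\pi J}{R},\qquad u=-\frac1{2\pi}\int_0^\pi\omega(p)\,dp .\label{eq:casimir}
\end{equation}
The case $m=0$ follows by continuity.

The second concerns the projector onto the filled modes,
\begin{equation}
\Gamma=\frac12-\frac1{2\pi}\,{\rm PV}\!\int_{-\infty}^\infty dt\,(\hh-it)^{-1}.\label{eq:Gamma}
\end{equation}
Let $\Pi$ project onto an interval $I$ of sites, and put $\Gamma_{I\bar I}=\Pi\Gamma(1-\Pi)$. The commutator $[\Pi,\hh]$ has four nonzero entries, each of modulus $J$. Every row and column of $(\hh-it)^{-1}$ has squared norm $R^{-1}\sum_i(\omega_i^2+t^2)^{-1}$, because $\hh^2$ is diagonal in plane waves. Using $[\Pi,(\hh-it)^{-1}]=-(\hh-it)^{-1}[\Pi,\hh](\hh-it)^{-1}$ and Eq.~\eqref{eq:modes}, we obtain
\begin{equation}
2\|\Gamma_{I\bar I}\|_1=\|[\Pi,\Gamma]\|_1\le\frac{4J}{2\pi R}\sum_i\int\frac{dt}{\omega_i^2+t^2}=\frac{2J}R\sum_i\frac1{\omega_i}\le\sum_{j=0}^{R/4-1}\frac2{2j+1}\le2+\ln R .\label{eq:log}
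\end{equation}

For any Slater determinant, the reduced state on $I=\{1,\dots,n\}$ is a product over modes whose occupations $p_i$ are the eigenvalues of $\Pi\Gamma\Pi$ on $I$~\cite{Peschel}. Since $\Gamma^2=\Gamma$, the singular values of $\Gamma_{I\bar I}$ are $\sqrt{p_i(1-p_i)}\le1/2$. Let $\psi$ be the matrix of amplitudes of the state with respect to the division $I|\bar I$. Then
\begin{equation}
{\rm Var}\Big(\sum_{j\in I}\nu_j\Big)=\sum_ip_i(1-p_i)\le\tfrac12\|\Gamma_{I\bar I}\|_1,\qquad
\|\psi\|_1^2=\prod_i\big(\sqrt{p_i}+\sqrt{1-p_i}\big)^2\le e^{2\|\Gamma_{I\bar I}\|_1}.\label{eq:slater}
\end{equation}

\section{Norm of the block tensors}\label{app:norm}

We prove Eq.~\eqref{eq:key} by bounding $\lambda$ from below and $P_r^0$ from above. The vacuum energy $u$, which is of order $1/a$ per site, cancels between the two bounds.

{\it Lower bound on $\lambda$.} Let $R=s^2$, which is divisible by 4 and at most $N^2$. Let $b_*$ be the history that stays at height zero. A diagonal entry of a positive semidefinite matrix is at most its largest eigenvalue, so
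\begin{equation}
\lambda^R\ge\bra{b_*,b_*}\mathbb T^{R/2}\ket{b_*,b_*}=\sum_yG_R(b_*,y,b_*)^2=\|A_k'\|_2^2\ge e^{-\beta E'-1}.
\end{equation}
Here $A'_k$ is the product~\eqref{eq:trotter} for a ring of $R$ sites with $h_0$ frozen at zero, and $E'$ is the ground-state energy of that system. The last step uses Eq.~\eqref{eq:heff}.

Height configurations with $h_0=0$ correspond one to one to half-filled occupations. They satisfy $|h_n|\le R/2\le\Lambda$, so $\ket\Omega$ is an allowed trial state. Removing the hopping on link 0 costs at most $J$. The flux is $\ell_n=\sum_{j=1}^n(o_j-\nu_j)$. Half filling and two-site translation invariance give $\langle\nu_j+\nu_{j+1}\rangle=1$, so $|\langle\ell_n\rangle|\le1$. Equations~\eqref{eq:log} and~\eqref{eq:slater} give ${\rm Var}(\ell_n)\le\frac12(1+\ln s)$. Hence
\begin{equation}
\langle v_n\rangle\le\frac{ag^2}2\Big[\frac94+\frac{1+\ln s}2\Big]\le ag^2(2+\ln s).
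\end{equation}
With Eq.~\eqref{eq:casimir} and $R\ge4$ we have $E'\le Ru+3J+Rag^2(2+\ln s)$. For $r<2s$ it follows that
\begin{equation}
\lambda^{-r}\le\exp\Big[\beta ur+\frac{6\beta J}s+2g^2\beta\,as\,(2+\ln s)+1\Big].\label{eq:lam}
\end{equation}

{\it Upper bound on $P_r^0$.} A term of $P_r^0$ consists of two free configurations on the block that share $b_0$, $b_r$ and all endpoints. Place link $n$ of the second configuration at position $2r-n$, which has the same parity. The result is a single configuration on a ring with $R=2r<2N$ sites. The square roots on links $0$ and $r$ combine to full weights. The only constraint is that the initial and final heights are mirror symmetric, which means $\nu_{2r+1-n}=1-\nu_n$. A height configuration is equivalent to a choice of $h_0^0$, the initial occupations and a sequence of hops. Its free weight does not depend on $h_0^0$, which takes $\Lambda+1$ values. Therefore
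\begin{equation}
P_r^0=(\Lambda+1)\bra\cR S_0^k\ket\cR,\qquad\ket\cR=\sum_{\nu\in\{0,1\}^r}\ket{\nu_1,\dots,\nu_r,1-\nu_r,\dots,1-\nu_1},\label{eq:pillow}
\end{equation}
where $S_0$ is the step~\eqref{eq:trotter} for the free ring.

The operator $S_0$ is the second quantization of the same product of one-particle matrices. So $S_0^k=e^{-\tau\hat\hh_\delta}$, where $\hat\hh_\delta$ is the second quantization of a real symmetric matrix $\hh_\delta$. Equation~\eqref{eq:heff} gives $\|\hh_\delta-\hh\|\le\min\{J/R^2,1/(\beta N)\}$. This has three consequences. First, $\hh_\delta$ has $R/2$ negative modes, and the absolute values $\omega_i^\delta$ of its eigenvalues obey Eq.~\eqref{eq:modes} with $4J$ replaced by $2J$. Second, its ground-state energy satisfies $E_0^\delta\ge E_0(R)-1/\beta$. Third, the resolvent identity in Eq.~\eqref{eq:Gamma} gives
\begin{equation}
\|\Gamma^\delta-\Gamma\|_1\le\frac{R}{2\pi}\int\frac{\|\hh_\delta-\hh\|\,dt}{(2J/R)^2+t^2}\le\frac14 .
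\end{equation}
For $I=\{1,\dots,r\}$, Eqs.~\eqref{eq:log} and~\eqref{eq:slater} then bound the amplitude matrix of the ground state of $\hat\hh_\delta$ by $\|\psi_0\|_1^2\le e^{5/2}R$.

The amplitude matrix of $\ket\cR$ is a permutation matrix. Hence $|\langle\cR|\psi\rangle|\le\|\psi\|_1$ for every state $\psi$. Each eigenstate of $\hat\hh_\delta$ is obtained from the ground state by applying creation or annihilation operators of distinct normalized modes. Such an operator has the form $d_I\otimes1+(-1)^{\sum_{j\in I}\nu_j}\otimes d_{\bar I}$ with $\|d_I\|^2+\|d_{\bar I}\|^2=1$. It multiplies $\|\psi\|_1$ by at most $\|d_I\|+\|d_{\bar I}\|\le\sqrt2$. Summing over eigenstates gives
\begin{equation}
\bra\cR S_0^k\ket\cR\le e^{-\tau E_0^\delta}\,\|\psi_0\|_1^2\,\Theta,\qquad\Theta=\prod_{i=1}^R\big(1+2e^{-\tau\omega_i^\delta}\big).
\end{equation}
The bound on the mode energies implies
\begin{equation}
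\ln\Theta\le8\sum_{j\ge0}e^{-2\tau J(2j+1)/R}=\frac4{\sinh(2\tau J/R)}\le\frac{16\,ar}\beta .
\end{equation}
If $\beta\ge a$, then Eq.~\eqref{eq:s} gives $ar<2as\le6\beta$. If $\beta<a$, then $r=s=2$ and $\Theta\le3^4$. In both cases $\Theta$ is bounded by an explicit universal constant. Using Eq.~\eqref{eq:casimir}, we arrive at
\begin{equation}
P_r^0\le C\Lambda s\,\exp\Big[-\beta ur+\frac{\pi\beta J}{2s}\Big].\label{eq:P0}
\end{equation}

Multiplying Eqs.~\eqref{eq:lam} and~\eqref{eq:P0} proves Eqs.~\eqref{eq:key} and~\eqref{eq:K}, because $(6+\pi/2)J\le4/a$. The constant is explicit, so $K$ can be computed, and it does not depend on $k$. Finally, Eq.~\eqref{eq:s} gives $\beta/(as)\le1+g\beta\sqrt\kappa$, $gas\le\kappa^{-1/2}+2ga$ and $2+\ln s\le4\kappa$. Since $ga\kappa\le1$, Eq.~\eqref{eq:Kbound} follows.

\section{Circuits for the block tensors}\label{app:circuit}

Write $\xi=(b,y,b')$ for the indices of a block and $\gamma$ for its interior histories. Let $W^0(\xi,\gamma)$ be the free weight, so that $G_r^0(\xi)=\sum_\gamma W^0(\xi,\gamma)$. The interacting weight is $W^0f$. The factor $f(\xi,\gamma)\in[0,1]$ contains the electric Boltzmann factors and the cutoff, and is computable in polynomial time. The terms of Eq.~\eqref{eq:pillow} define a probability distribution
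\begin{equation}
\mathbb P(\xi,\gamma,\tilde\gamma)=W^0(\xi,\gamma)\,W^0(\xi,\tilde\gamma)/P_r^0 .
\end{equation}
It satisfies $\mathbb P(\xi)=G_r^0(\xi)^2/P_r^0$ and $\mathbb P(\gamma|\xi)=W^0(\xi,\gamma)/G_r^0(\xi)$. Hence
\begin{equation}
\frac{G_r(\xi)}{\sqrt{P_r^0}}=\sqrt{\mathbb P(\xi)}\,\sum_\gamma\mathbb P(\gamma|\xi)f(\xi,\gamma).\label{eq:Gprob}
\end{equation}

We first show that the marginals of $\mathbb P$ can be computed in polynomial time, by the usual free-fermion method~\cite{TD}. Store each history as its initial height and one bit for each possible hop. Given $b$, the index $y$ is equivalent to the initial and final occupations of sites $1,\dots,r$. The height $h_0^0$ is uniform and independent of the occupations and hops. The difference $h_r^0-h_0^0$ is fixed by the initial particle number on those sites. So we need the weight of events that fix some hop bits, some initial and final occupations, and possibly this particle number.

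In terms of Jordan-Wigner fermions,
\begin{equation}
\ket\cR=\prod_{j=1}^r\big(c_j^\dagger+(-1)^{r-j}c_{2r+1-j}^\dagger\big)\ket{\rm vac},\label{eq:rainbow}
\end{equation}
with $j=1$ leftmost. Each hop bit belongs to one factor $1\pm x\,c_i^\dagger c_j$ of $S_0^k$, and fixing the bit selects one of its two terms. Fixing an occupation inserts $c_j^\dagger c_j$ or $c_jc_j^\dagger$. All remaining factors are exponentials of number-conserving quadratic operators. We move them to the right, where they leave the vacuum unchanged. What remains is the vacuum expectation value of polynomially many operators linear in $c$ and $c^\dagger$. By Wick's theorem it is a Pfaffian of polynomial size. To fix the particle number, we multiply $c_1^\dagger,\dots,c_r^\dagger$ in the initial state by a formal variable and extract one coefficient by interpolation. The same calculation gives $P_r^0$.

Every configuration weight is a positive monomial of polynomial degree in $x$ and $e^{\pm\delta m}$. We round these numbers to rationals and then use exact arithmetic. This gives all probabilities to relative error $\eta$ in time polynomial in $\cN$ and $\ln(1/\eta)$, however small the probabilities are. Successive controlled rotations~\cite{GR} then prepare the states whose amplitudes are the square roots of these marginal or conditional probabilities.

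Now split $\xi=(\xi_{\rm in},\xi_{\rm out})$, where $\xi_{\rm in}$ is empty, $b$, or $(b,b')$. The following circuit adapts the Frobenius-norm encoding of Ref.~\cite{KP}.
\begin{enumerate}
\item Controlled on $\xi_{\rm in}$, prepare $\sum\sqrt{\mathbb P(\xi_{\rm out}|\xi_{\rm in})}\ket{\xi_{\rm out}}$ in fresh registers.
\item Controlled on $\xi$, prepare $\sum_\gamma\sqrt{\mathbb P(\gamma|\xi)}\ket\gamma$. Rotate a flag qubit so that its $\ket0$ amplitude is $f(\xi,\gamma)$. Undo the preparation of $\gamma$.
\item Apply to the input register the inverse of the circuit that prepares $\sum\sqrt{\mathbb P(\xi_{\rm in})}\ket{\xi_{\rm in}}$.
\end{enumerate}
Project the input register, the $\gamma$ register and the flag onto $\ket0$. The amplitude from $\xi_{\rm in}$ to $\xi_{\rm out}$ is then the right side of Eq.~\eqref{eq:Gprob}. If $\mathbb P(\xi_{\rm in})=0$, steps 1 and 2 may prepare any state, since step 3 gives amplitude zero, as required. Swapping the output into its target registers gives a block encoding of $B_j/\sqrt{P^0_{r_j}}$. Its size is polynomial in $\cN$ and $\ln(1/\eta)$ at accuracy $\eta$.

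\section{Choice of normalization and error budget}\label{app:error}

Equations~\eqref{eq:trace}, \eqref{eq:cond} and~\eqref{eq:Anorm} give
\begin{equation}
\frac{e^{-\beta W-1}}{K^2}\le\frac{Z_\Lambda}{eK^2}\le\lambda_*^N\le eZ_\Lambda\le(2\Lambda+1)^Ne^{\beta W+1}\equiv z_0^N .\label{eq:range}
\end{equation}
We try the values $z_j=z_0e^{-j/N}$ for $j=0,1,\dots$, down to the lower end of this range. There are $O(\beta W+N\ln\Lambda+\ln K)$ of them. At each value we run the circuit up to $\lceil60\alpha^2\ln(4/\epsilon)\rceil$ times, and we stop at the first success. If the list ends, or a rotation would need an amplitude above one, we output a fixed state.

Call $z_j$ valid if $z_j\ge\lambda_*$, and suppose first that all block encodings are exact. A success at any valid value gives the same state $\ket{\tilde A}/\|\tilde A\|_2$. By Eq.~\eqref{eq:Aerr}, it is within trace distance $\epsilon/4$ of the normalized vector of entries of $e^{-\tau H}$. Converting heights to fluxes and applying $(-1)^{\sum_n\ell_n}$ to both copies turns that vector into $\ket{\Psi_\beta}$.

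The last valid value satisfies $z_j^N\le e\lambda_*^N\le e^2Z$. Equation~\eqref{eq:Aerr} also gives $\|\tilde A\|_2^2\ge Z/2$. So Eq.~\eqref{eq:p} yields $p(z_j)\ge1/(8e^2\alpha^2)\ge1/(60\alpha^2)$. The probability of passing all valid values without a success is therefore at most $\epsilon/4$.

The total number of runs $n_{\rm run}$ is a polynomial times $K^2$. We implement each run at a valid value with error at most a small constant times $\epsilon/n_{\rm run}$. This changes the final output by at most $\epsilon/2$, and costs only factors polynomial in $\ln(n_{\rm run}/\epsilon)$. The three errors add up to at most $\epsilon$. Each run costs a polynomial times $K^{3/2}$, and $\ln K$ is itself polynomial. The total cost is thus at most $\cN^CK^{7/2}$, which is Eq.~\eqref{eq:main}.

\end{document}
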